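\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{An $\exp(k^{o(1)})$ bound for Torga\v{s}ev's problem on graph inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n^+(G)$ and $n^-(G)$ count the positive and the negative adjacency
eigenvalues of a graph $G$. Torga\v{s}ev asked how large $n^+(G)$ can be when
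$n^-(G)=k$. A conjectured quadratic bound was recently disproved, and the upper
bounds in the literature are exponential in $k$. We prove that every such graph
satisfies
\[
        n^+(G)\le \exp\bigl(k^{O(1/\log\log k)}\bigr).
\]
Consequently, every graph of large order $n$ has at least
$(\log n)^{c\log\log\log n}$ non-positive eigenvalues, where $c>0$ is an
absolute constant. Ramsey's theorem guarantees only $\Omega(\log n)$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$ with adjacency
matrix $A=A(G)$, the symbols $n^+(G)$, $n^0(G)$ and $n^-(G)$ count the positive,
zero and negative eigenvalues of $A$ with multiplicity. These three numbers form
the \emph{inertia} of $G$, and
\[
        \rank(G)=n^+(G)+n^-(G).
\]
The identity matrix is $I$ and the all-ones matrix is $J$. The entrywise product
of matrices is denoted by $\circ$, and $M\preceq N$ means that $N-M$ is positive
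semidefinite. Logarithms are natural.

Complete graphs show that $n^-$ cannot be bounded in terms of $n^+$.
Torga\v{s}ev~\cite{Tor85} discovered that $n^+$ is bounded in terms of $n^-$, and
he later asked for the size of this bound.

\begin{pro}[\cite{Tor92}]\label{p-1}
Estimate the growth of $\max\{n^+(G):n^-(G)=k\}$ as $k\to\infty$.
\end{pro}

Up to an additive term $k$, this maximum is the largest order of a graph with
$k$ non-positive eigenvalues~\cite{EKPS}. The latter quantity was studied by
Charles, Farber, Johnson and Kennedy-Shaffer~\cite{CFJK}, and Mohar asked whether
it is $O(k^2)$; see~\cite{EKPS}.

For strongly regular graphs, the absolute bound of Delsarte, Goethals and
Seidel~\cite{DGS} gives $2n^+\le n^-(n^-+1)$. Akbari, Elphick, Kumar, Pragada and
Tang~\cite{AEKPT} conjectured the same inequality for all graphs. Chen and
Li~\cite{ChenLi} refuted it with graphs of inertia $\bigl(\binom k2+1,0,k-1\bigr)$,
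which also appear in~\cite{CFJK}. Elphick, Kumar, Pragada and Spier~\cite{EKPS}
then constructed graphs with $n^-=k$ and $n^+=\Omega(k^{7/3})$, and reported
examples with exponent $8/3$.

The upper bounds in~\cite{AEKPT,CFJK} rest on Ramsey's theorem. A graph with $k$
non-positive eigenvalues has no independent set of size $k+1$ and no clique of
size $k+2$, so its order is less than $4^{k+1}$. Since Ramsey numbers are
exponential, this approach cannot give a subexponential bound.

In this paper we prove that there is an absolute constant $C$ such that
\begin{equation}\label{e-main}
        \rank(G)\le\exp\bigl(k^{C/\log\log k}\bigr)
        \qquad\text{whenever } n^-(G)\le k \text{ and } k\ge3
\end{equation}
(Theorem~\ref{t-main}). Thus the function in Problem~\ref{p-1} grows more slowly
than $\exp(k^{\alpha})$ for every $\alpha>0$.

The proof starts from the fact that $B=J-A$ becomes a matrix of low rank after
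a positive semidefinite matrix $T$ is added. We want to make the diagonal of $T$
small while losing few vertices and keeping the rank low. Section~\ref{s-2} shows
that this is enough. Sections~\ref{s-3} and~\ref{s-4} contain two results on
tensor products, and Section~\ref{s-5} uses them to reduce the diagonal.

Several tools are borrowed. Counting dimensions of entrywise powers is the method
behind the absolute bound. The factorization norm of a $0/1$ matrix is central in
Lovett's work on the log-rank conjecture~\cite{Lovett}. The integrality of the
product of the non-zero eigenvalues is applied to inertia in~\cite{AEKPT}. The
last step of Section~\ref{s-5} uses Hayashi's pinching inequality~\cite{Hayashi}
and is modelled on chain rules for R\'enyi entropies, such as the one
in~\cite{DFR}. No knowledge of information theory is needed.

\section{The matrices \texorpdfstring{$B+T$}{B+T}}\label{s-2}

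In Sections~\ref{s-2}--\ref{s-5}, $k$ exceeds a large absolute constant, and $G$
is a graph of order $n$ with at most $k$ non-positive eigenvalues. By interlacing,
its induced subgraphs have the same property. We write $B$ for $J-A$ and for its
principal submatrices. All implied constants are absolute, and all vector spaces
are finite-dimensional Euclidean spaces.

The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$, and $\|M\|_{(r)}$ is the sum of the $r$ largest singular values
of $M$. For a matrix $M$ indexed by a set $X$, let $\gamma(M)$ be the least value
of $\max_{x,y}|a_x||b_y|$ over all representations
$M_{xy}=\langle a_x,b_y\rangle$. This is a norm, it satisfies
$\gamma(M\circ N)\le\gamma(M)\gamma(N)$, and for $M\succeq0$ it equals the largest
diagonal entry. By~\cite{AHJ},
\begin{equation}\label{e-schur}
        \|M\circ N\|_{(r)}\le\gamma(M)\|N\|_{(r)},
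        \qquad\text{and in particular}\qquad \|M\|_1\le\gamma(M)|X|.
\end{equation}

Call $X\subseteq V(G)$ a \emph{$(g,s)$-set} if, on $X$, we have $\gamma(B)\le k$
and there is a matrix $T\succeq0$ with constant diagonal $s$ such that
\[
        \rank(B+T)\le e^g.
\]
A diagonal that is at most $s$ can be made equal to $s$ by adding a positive
semidefinite matrix of rank at most one. We call this \emph{padding}. Since
$B\circ B=B$, the binomial theorem gives
\begin{equation}\label{e-power}
        \gamma\bigl((B+T)^{\circ m}\bigr)\le k(1+s)^m
\end{equation}
whenever $\gamma(B)\le k$ and $T\succeq0$ has diagonal at most $s$. The point is
that the factor $k$ occurs only once.

\begin{prop}\label{p-start}
There is a $(\log(k+2),k)$-set with at least $n/2$ vertices.
\end{prop}

\begin{proof}
Split $A=A_+-A_-$ into its positive and negative parts. They have the same
diagonal, and $\tr A_-\le\sqrt k\,\|A\|_2\le n\sqrt k$. So at least $n/2$ diagonal
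entries are at most $2\sqrt k$. On the corresponding vertices
$\gamma(B)\le1+4\sqrt k\le k$, and $B+A_+=J+A_-$ has rank at most $k+1$. Now pad
$A_+$.
\end{proof}

\begin{prop}\label{p-split}
Let $X$ be a $(g,s)$-set with matrix $T$, where $g\ge\log k$ and $s\ge1$, and let
$0<s'\le s$. Then $T=T'+T''$, where $T',T''\succeq0$,
$\rank T'\le e^{O(g^2s/s')}$, and $T''_{xx}\le s'$ for at least half of the
vertices $x\in X$.
\end{prop}

\begin{proof}
Put $m=\lceil(1+s)\log(4k)/s'\rceil$ and $R=\lceil16m^2e^{gm}\rceil$. Let $T'$ be
the part of the spectral decomposition of $T$ that belongs to the $R$ largest
eigenvalues, with $T'=T$ if $|X|\le R$. Then $\|T''\|_2\le s|X|/\sqrt R$.

Restrict all matrices to $X'=\{x:T''_{xx}>s'\}$, and put $L=B+T$ and $L'=B+T'$.
Their entries have modulus at most $1+s$. The matrix $L^{\circ m}$ has rank
$r\le e^{gm}$ and trace $(1+s)^m|X'|$. By \eqref{e-schur} and \eqref{e-power},
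\begin{align*}
(1+s)^m|X'|\le\|L^{\circ m}\|_{(r)}
&\le\|L'^{\circ m}\|_1+\sqrt r\,\|L^{\circ m}-L'^{\circ m}\|_2\\
&\le k(1+s-s')^m|X'|+e^{gm/2}m(1+s)^{m-1}\|T''\|_2\\
&\le(1+s)^m(|X'|+|X|)/4.
\end{align*}
Hence $|X'|\le|X|/3$.
\end{proof}

\begin{prop}\label{p-end}
If $X$ is a $(g,s)$-set with $g\ge\log k$ and $s\ge1$, then $|X|\le e^{O(g^2s)}$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{p-split} with $s'=1/4$, and restrict to the $n'\ge|X|/2$
vertices with $T''_{xx}\le1/4$. There $A-T''=J+T'-(B+T)$ has rank
$r\le e^{O(g^2s)}$. We may assume that $n'\ge2(r+k)$. Leave out the $r$ largest and
all non-positive eigenvalues of $A$. At least $n'/2$ eigenvalues remain, and by
Weyl's inequalities their sum is at most $\tr T''\le n'/4$. So their product is at
most $2^{-n'/2}$. The product of all non-zero eigenvalues is a non-zero integer.
Therefore $2^{n'/2}\le(n')^{r+k}$, and the bound follows.
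\end{proof}

\section{Operators with small partial trace}\label{s-3}

The orthogonal projection onto a subspace $E$ is $P_E$. An operator on some
factors of a tensor product is extended by the identity to the other factors. If
$N$ acts on $H\otimes Z$ and several copies of $H$ are present, then $N^{(l)}$
acts on the $l$-th copy and on $Z$.

For $a\in H$, define the operator $N[a]$ on $Z$ by
$\langle\zeta,N[a]\zeta'\rangle=\langle a\otimes\zeta,N(a\otimes\zeta')\rangle$.
The \emph{partial trace} $\tr_HN$ is the sum of $N[a]$ over an orthonormal basis
of $H$. If $N\succeq0$ and $H'\subseteq H$, then expanding in a basis of $H'$ and
using the Cauchy--Schwarz inequality gives
\begin{equation}\label{e-schmidt}
        \langle v,Nv\rangle\le\dim H'\cdot\|\tr_HN\|\,|v|^2
        \qquad(v\in H'\otimes Z).
\end{equation}
If $0\preceq\Pi\preceq I$ acts on $H\otimes Z$ and $O$ acts on $Z$, then
\begin{equation}\label{e-frob}
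        \|\Pi(I\otimes O)\|_2^2=\tr\bigl(O^\T(\tr_H\Pi^2)O\bigr)
        \le\|\tr_H\Pi\|\,\|O\|_2^2,
\end{equation}
and the same bound holds for $(I\otimes O)\Pi$.

In the next result, the size of $Z$ affects the number of subspaces but not their
dimension.

\begin{prop}\label{p-cover}
Let $0\preceq\Pi\preceq I$ act on $H\otimes Z$, with $\|\tr_H\Pi\|\le e^b$ and
$\dim Z\le e^M$, where $b\ge1$ and $M$ is a positive integer. Let
$e^{-b}\le\eps\le1$. Then there is a family of $\exp(O(bM^2\eps^{-8}))$ subspaces
of $H$, each of dimension $e^{O(b^2)}$, with the following property. If $|p|\le1$
and $\|\Pi[p]\|>2\eps$, then $|P_Ep|>\eps$ for some member $E$ of the family.
\end{prop}

\begin{proof}
Put $\theta=(\eps/3)^4$, and call $a\in H$ \emph{visible} if $|a|\le1$ and
$\|\Pi[a]\|\ge\theta$. Let $\mathcal C$ consist of the vectors $q\in H$ for which
there are $\zeta$ and $v$ of length at most $1$ with
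$\langle a,q\rangle=\langle a\otimes\zeta,\Pi v\rangle$ for all $a$. Such vectors
have length at most $1$. If $|a|\le1$ and $\langle a,q\rangle\ge\eps^2/9$ for some
$q\in\mathcal C$, then $a$ is visible.

We first find a subspace $V\subseteq H^{\otimes M}$ with
\begin{equation}\label{e-V}
        \dim V\le e^{O(bM)},\qquad
        |P_Va^{\otimes M}|\ge\theta^M/2\quad\text{for every visible }a.
\end{equation}
The contraction $K=\Pi^{(M)}\cdots\Pi^{(1)}$ has $\|K\|_2^2\le e^{2bM}$ by
\eqref{e-frob}. Let $V$ be spanned by the eigenvectors of $\tr_Z(K^\T K)$ with
eigenvalue at least $\theta^{2M}/4$. Suppose that $a$ is visible and $\zeta$ is a
unit eigenvector for the largest eigenvalue of $\Pi[a]$. Then
$|K(a^{\otimes M}\otimes\zeta)|\ge\langle\zeta,\Pi[a]^M\zeta\rangle\ge\theta^M$,
while $|K(P_{V^\perp}a^{\otimes M}\otimes\zeta)|\le\theta^M/2$. This proves
\eqref{e-V}.

Next, let $\kappa$ be a large constant multiple of $b$. For a finite set
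$\mathcal D\subseteq H$, let $\widehat{\mathcal D}$ be the convex hull of $0$ and
the vectors $\pm e^\kappa d$ with $d\in\mathcal D$. Start with
$\mathcal D=\varnothing$. While some $q\in\mathcal C$ is at distance more than
$\eps/3$ from $\widehat{\mathcal D}$, let $a$ be the nearest point of
$\widehat{\mathcal D}$ and add $d=q-a$ to $\mathcal D$. The functional
$\langle d,\cdot\rangle$ is maximal on $\widehat{\mathcal D}$ at $a$. Hence
$\langle d,a\rangle\ge0$, so $|d|^2+|a|^2\le1$ and $\langle d,q\rangle\ge|d|^2$.
Thus $d$ is visible, and $|\langle d,d'\rangle|\le e^{-\kappa}$ for each earlier
$d'$. As long as $|\mathcal D|\le e^{\kappa M}$, the Gram matrix of the vectors
$d^{\otimes M}$ has norm at most $2$, and \eqref{e-V} gives
$|\mathcal D|\theta^{2M}/4\le2\dim V$. By the choice of $\kappa$, the process
therefore stops at a set $\mathcal D_0$ with $|\mathcal D_0|\le e^{\kappa M}$.

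We now claim the following. For each set $\mathcal D$ of at most $e^{\kappa M}$
vectors of length at most $1$, there are $e^{O(bM^2)}$ subspaces of dimension
$e^{O(b^2)}$ such that every visible $a\in\widehat{\mathcal D}$ has a projection of
length at least $\theta/12$ onto one of them.

Consider words $\omega$ of length $i\le M$ whose letters are vectors or blanks.
Let $R_\omega$ be the tensor product of $M$ operators, with $yy^\T$ in each
position that holds a vector $y$ and $I$ in all other positions. Put
$w(\omega)=\tr(P_VR_\omega)$. For $i<M$, the map $y\mapsto w(\omega y)$ is a
positive semidefinite quadratic form of trace $w(\omega)$. Let $E_\omega$ be
spanned by its eigenvectors with eigenvalue greater than $e^{-c}w(\omega)$, where
$c$ is a large constant multiple of $b^2$. Then $\dim E_\omega\le e^c$. Starting
from the empty word, we allow $\omega$ to be extended by a blank or by a vector
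$P_{E_\omega^\perp}d$ with $d\in\mathcal D$. This produces $e^{O(bM^2)}$ subspaces
$E_\omega$.

Suppose that a visible $a\in\widehat{\mathcal D}$ has
$|P_{E_\omega}a|<\theta/12$ for all of them. Choose a unit vector $\psi\in V$ with
$\langle\psi,a^{\otimes M}\rangle\ge(\theta/2)^M$. Complete each word $\omega$ to a
word $\omega'$ of length $M$ by copies of $a$, and put
$\alpha(\omega)=\langle\psi,R_{\omega'}\psi\rangle^{1/2}$. The map
$y\mapsto\alpha(\omega y)$ is a seminorm, and
$\alpha(\omega y)\le|y|\alpha(\omega\square)$, where $\square$ is the blank. Hence
\[
        \alpha(\omega)=\alpha(\omega a)\le\frac\theta{12}\alpha(\omega\square)
        +e^\kappa\max_{d\in\mathcal D}\alpha(\omega\,P_{E_\omega^\perp}d).
\]
So we can append either a blank, multiplying $\alpha$ by at least $6/\theta$, or an
allowed vector, multiplying $\alpha$ by at least $e^{-\kappa}/2$ and $w$ by at most
$e^{-c}$. After $M$ steps, of which $j$ append vectors, we obtain
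\[
        9^Me^{-2\kappa'j}\le\alpha^2\le\min\{1,e^{-cj}\dim V\},
        \qquad \kappa'=\kappa+\log(12/\theta)=O(b).
\]
The first upper bound gives $j\ge M/\kappa'$. The second then gives
$c\le2\kappa'+O(b\kappa')$, contrary to the choice of $c$. This proves the claim.

Finally, given $q\in\mathcal C$, let $a$ be the nearest point of
$\widehat{\mathcal D}_0$, so that $|a|\le1$ and $|q-a|\le\eps/3$. Start with $E=0$.
If $a'=P_{E^\perp}a$ is longer than $2\eps/3$, then
$\langle a',q\rangle\ge\eps^2/9$, so $a'$ is visible. In that case apply the claim
to $P_{E^\perp}\mathcal D_0$ and add the resulting subspace to $E$. This lowers
$|a'|^2$ by at least $\theta^2/144$. After $O(\eps^{-8})$ steps, $q$ is within
$\eps$ of $E$. The possible outcomes $E$ form our family. If $\|\Pi[p]\|>2\eps$,
then $\langle p,q\rangle>2\eps$ for some $q\in\mathcal C$, and so $|P_Ep|>\eps$ for
the corresponding $E$.
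\end{proof}

\section{The tensors \texorpdfstring{$u_x$}{ux}}\label{s-4}

We write $\Gr(p)$ for the Gram matrix of vectors $(p_x)_{x\in X}$, and $\Ex$ for
the average over $x\in X$. Let $H=H_0\oplus\R$, and let $t_x=(p_x,\beta)\in H$ be
unit vectors. Suppose that a matrix $F$ with unit diagonal satisfies
\begin{equation}\label{e-hyp}
        \gamma(F^{\circ j})\le k\quad(j\ge0),\qquad
        \rank\bigl(\Gr(p)+\beta^2F\bigr)\le D_0.
\end{equation}
Let $0\preceq\Pi\preceq I$ act on $H\otimes W$ and vanish on $\R\otimes W$, with
$\|\tr_H\Pi\|\le D$, and put $Q=I-\Pi$. Given contractions $\Phi_1,\ldots,\Phi_m$ of
$W$ and unit vectors $w_x\in W$, define
\[
        K=Q^{(m)}\Phi_m\cdots Q^{(1)}\Phi_1,\qquad
        u_x=K(t_x^{\otimes m}\otimes w_x).
\]

\begin{prop}\label{p-test}
Suppose that $m\le k$, $\log\dim W\le k$ and $\Ex|u_x|^2\ge k^{-m}$. Then there is
an operator $0\preceq N\preceq I$ on $H^{\otimes m}\otimes W$ with
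\[
        \|\tr_{H^{\otimes m}}N\|\le\bigl(k^{14}(D+D_0)\bigr)^m,\qquad
        \Ex\langle u_x,Nu_x\rangle\ge k^{-4}\,\Ex|u_x|^2.
\]
\end{prop}

\begin{proof}
The operator $\Omega=\Ex\tr_{H^{\otimes m}}(u_xu_x^\T)$ has trace $\Ex|u_x|^2$. Its
eigenvalues above $\tr\Omega/(2\dim W)$ carry at least half of the trace and lie in
at most $2k$ dyadic intervals. So some interval $(\theta,2\theta]$ has a spectral
projection $P$ with
\[
        \pi:=\Ex|Pu_x|^2\ge\Ex|u_x|^2/(4k),\qquad \pi\ge\theta\rank P.
\]

Expand $K^\T PK$ from the inside, using
$QOQ=O+(\Pi O\Pi-\Pi O-O\Pi)$ at each of the $m$ steps. This gives
$K^\T PK=\sum_{\mathcal J}O_{\mathcal J}$, where $\mathcal J\subseteq\{1,\ldots,m\}$
is the set of steps at which the bracket is chosen. The operator $O_{\mathcal J}$
acts only on $W$ and the factors in $\mathcal J$, and it is supported on $H_0$ in
these factors. As an operator on these factors and $W$, it satisfies
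$\|O_{\mathcal J}\|_2^2\le(9D)^{|\mathcal J|}\rank P$ by \eqref{e-frob}. Put
$L=\Gr(p)+\beta^2F$ and
\[
        (o_{\mathcal J})_{xy}=\langle t_x^{\otimes|\mathcal J|}\otimes w_x,\,
        O_{\mathcal J}(t_y^{\otimes|\mathcal J|}\otimes w_y)\rangle,\qquad
        \mathcal L=\sum_{\mathcal J}L^{\circ(m-|\mathcal J|)}\circ o_{\mathcal J}.
\]
We describe $\mathcal L$ in two ways.

For $\mathcal I\subseteq\{1,\ldots,m\}$, define $u_x^{\mathcal I}$ like $Pu_x$, but
with $t_x$ replaced by $(0,\beta)$ in the positions in $\mathcal I$ and by
$(p_x,0)$ elsewhere. Different sets $\mathcal I$ give vectors in orthogonal
subspaces, so $\sum_{\mathcal I}\Gr(u^{\mathcal I})=\Gr(Pu)$. Moreover,
\[
        \Gr(u^{\mathcal I})=\beta^{2|\mathcal I|}
        \sum_{\mathcal J\cap\mathcal I=\varnothing}
        \Gr(p)^{\circ(m-|\mathcal I|-|\mathcal J|)}\circ o_{\mathcal J}.
\]
Expanding the powers of $L$ now shows that
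$\mathcal L=\sum_{\mathcal I}F^{\circ|\mathcal I|}\circ\Gr(u^{\mathcal I})$. Group
the terms by $|\mathcal I|$ and use \eqref{e-schur}. For every $r$ we obtain
\begin{equation}\label{e-L}
        \tr\mathcal L=\pi|X|,\qquad
        \|\mathcal L\|_{(r)}\le k(m+1)\|\Gr(Pu)\|_{(r)}.
\end{equation}

On the other hand, split the singular values of each $O_{\mathcal J}$ at
$k^{-5m}$. Since $\gamma(L^{\circ j})\le k$ by \eqref{e-hyp}, this gives
$\mathcal L=\mathcal L'+\mathcal L''$ with
\[
        r:=\rank\mathcal L'\le k^{10m}(D_0+9D)^m\rank P,\qquad
        \|\mathcal L''\|_1\le2^mk^{1-5m}|X|\le\pi|X|/4.
\]
Hence $\|\mathcal L\|_{(r)}\ge\tr\mathcal L-2\|\mathcal L''\|_1\ge\pi|X|/2$. By
\eqref{e-L}, some subspace $V\subseteq H^{\otimes m}\otimes PW$ of dimension at most
$r$ satisfies $\Ex|P_Vu_x|^2\ge\pi/(4k^2)$.

Let $P'\preceq P$ be the spectral projection of $\tr_{H^{\otimes m}}P_V$ for the
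eigenvalues above $k^3r/\rank P$. Then $\rank P'\le k^{-3}\rank P$, so
$\Ex|P'u_x|^2\le2k^{-3}\pi$. The operator $N=(I-P')P_V(I-P')$ has the required
partial trace, and $\Ex\langle u_x,Nu_x\rangle\ge\pi/(9k^2)$ by the triangle
inequality.
\end{proof}

\section{The reduction step}\label{s-5}

We use three standard inequalities for $0<\tau<1$; see
\cite[Chapters V and IX]{Bhatia}.
\begin{itemize}
\item (L\"owner) If $0\preceq M\preceq N$, then $M^\tau\preceq N^\tau$.
\item (Hansen) If $Y\succeq0$ and $\|K\|\le1$, then
$K^\T Y^\tau K\preceq(K^\T YK)^\tau$.
\item (Heinz) If $Y_1,Y_2$ are positive definite, then
$\|Y_1^\tau KY_2^{-\tau}\|\le\|K\|^{1-\tau}\|Y_1KY_2^{-1}\|^\tau$.
\end{itemize}
We also use the pinching inequality~\cite{Hayashi}: if $N\succeq0$ and
$P_1,\ldots,P_\ell$ are orthogonal projections with sum $I$, then
$N\preceq\ell\sum_aP_aNP_a$.

\begin{prop}\label{p-step}
Let $g\ge\log k$, and let $h$ be an integer with $g^{12}\le h$ and
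$h^{500}\le s\le k$. Then every $(g,s)$-set $X$ contains a $(g^{12},s/h)$-set with
at least $\exp(-h^{500})|X|$ vertices.
\end{prop}

The idea is to subtract from $t_x\otimes\zeta$ as much as an operator of small
partial trace can capture, with the auxiliary space chosen optimally. By
optimality, the remainder is hard to capture. We show that this persists when the
subtraction is repeated $m$ times, which contradicts Proposition~\ref{p-test}
unless the remainder is very small.

\begin{proof}
Note that $\log(4h)\le g$. We fix
\[
        \lambda=g^{-3},\quad m=h^4,\quad\tau=1/m,\quad
        \eps=h^{-20},\quad\nu=h^{120},\quad\Theta=h^{126}.
\]

\medskip\noindent\emph{Step 1: the subspace $E$.}
Apply Proposition~\ref{p-split} with $s'=\eps s/2$, and keep the vertices with
$T''_{xx}\le s'$. Pad $T'$ and $T''$ so that their diagonals are $s$ and $s'$. Put
$s''=1+s+s'$, and define
\[
        \Gr(p)=T'/s'',\qquad \beta^2=(1+s')/s''\le\eps,\qquad F=(B+T'')/(1+s').
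\]
By \eqref{e-power}, the unit vectors $t_x=(p_x,\beta)\in H=H_0\oplus\R$ satisfy
\eqref{e-hyp} with $D_0=e^g+2$. We may take $\log\dim H\le h^{21}$.

For $E\subseteq H_0$, write $p_x^\perp=p_x-P_Ep_x$. Start with $E=0$. Suppose that
some $E'\subseteq H_0$ of dimension at most $\exp(g^{11})$ has
$|P_{E'}p_x^\perp|>\eps$ for at least an $\exp(-h^{458})$ fraction of the current
vertices. Then keep only these vertices, and replace $E$ by $E+E'$. Each such step
lowers $|p_x^\perp|^2$ by more than $\eps^2$, so there are at most $h^{40}$ steps.
We end with a set $X_1$ and a subspace $E$ for which no step is possible, and
\[
        |X_1|\ge\tfrac12\exp(-h^{498})|X|,\qquad
        \dim E+1\le\exp(2g^{11})\le e^h.
\]
The matrix $B+T''+s''\Gr(p^\perp)$ has rank at most $D_0+\dim E$. After padding,
it shows that the vertices of $X_1$ with $|p_x^\perp|^2\le1/(4h)$ form a
$(g^{12},s/h)$-set. We are done if they make up half of $X_1$. So assume that the
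set $X_2$ of the other vertices has $|X_2|\ge|X_1|/2$. We shall reach a
contradiction.

\medskip\noindent\emph{Step 2: an optimal operator.}
Consider triples $(X_3,Z,S)$, where $\varnothing\ne X_3\subseteq X_2$, $Z$ is a
non-zero space, and $S\succeq0$ acts on $E\otimes Z$. Extend $S$ by zero to
$H\otimes Z$, and put
\[
        Q=(I+S)^{-1},\qquad D=\|\tr_ES\|,\qquad D_*=D+D_0,\qquad
        \sigma=\max_{x\in X_3}\lambda_{\min}(Q[t_x]).
\]
Since $Q[t_x]\succeq|p_x^\perp|^2I$, we always have $1/(4h)\le\sigma\le1$. With
$\mu=\eps/(3\Theta)$, the \emph{cost} of the triple is
\[
        \log\sigma+\lambda\log(D_*/D_0)+\mu\log\dim Z+\mu\log(|X_2|/|X_3|).
\]
The triple $(X_2,\R,0)$ has cost $0$. Fix a triple whose cost is at most $0$ and
within $\mu$ of the infimum. Then
\[
        \log D_*\le2g^4,\qquad\log\dim Z\le h^{147},\qquad
        \log(|X_2|/|X_3|)\le h^{147}.
\]
Call a set \emph{negligible} if it has at most $e^{-\Theta}|X_3|$ vertices. The
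following two facts hold for every space $Z'$ with $\dim Z'\le e^\Theta\dim Z$.

\begin{itemize}
\item[(a)] Let $\Gamma$ be a linear map into $E\otimes Z'$ with
$\|\tr_E\Gamma\Gamma^\T\|\le D'$. For $x\in X_3$ outside a negligible set, every
identity $t_x\otimes\zeta=\Gamma\xi+\eta$ implies
\[
        |\xi|^2+|\eta|^2\ge e^{-\eps}\sigma
        \Bigl(\frac{D_*}{D'+D_0}\Bigr)^\lambda|\zeta|^2.
\]
\item[(b)] Let $\Pi$ be an orthogonal projection on $H\otimes Z'$ with
$\|\tr_H\Pi\|\le\exp(g^5)$. For $x\in X_3$ outside a negligible set, and all
$\zeta\in Z'$,
\[
        |\Pi((t_x-P_Et_x)\otimes\zeta)|^2\le6\eps|\zeta|^2.
\]
\end{itemize}
For (a), recall that $\langle v,(I+\Gamma\Gamma^\T)^{-1}v\rangle$ is the minimum of
$|\xi|^2+|\eta|^2$ subject to $v=\Gamma\xi+\eta$. If the set of exceptions were not
negligible, then together with $Z'$ and $\Gamma\Gamma^\T$ it would lower the cost
by more than $\eps-2\mu\Theta\ge\mu$. For (b), apply Proposition~\ref{p-cover} to
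the compression of $\Pi$ to $H_0\otimes Z'$, with $b=g^5$ and $M=h^{148}$. It gives
at most $\exp(h^{457})$ subspaces of dimension at most $\exp(g^{11})$. By Step~1,
the vertices with $\|\Pi[p_x^\perp]\|>2\eps$ form a negligible set. Since
$\beta^2\le\eps$, (b) follows.

\medskip\noindent\emph{Step 3: the contractions $\Phi_i$.}
Put $M_x=Q[t_x]$ and $M'_x=Q^2[t_x]$. We want to keep a vector of $Z$ near the
bottom of the spectrum of $M_x$, using operators that do not depend on $x$. We do
so by averaging over many copies of $t_x$.

Let $\bar E=E\oplus\R$ and $\bar t_x=(P_Et_x,|t_x-P_Et_x|)$. Extending $S$ by zero
defines $Q$ on $\bar E\otimes Z$ as well, and $Q[\bar t_x]=M_x$,
$Q^2[\bar t_x]=M_x'$. On $\bar E^{\otimes\nu}\otimes Z$ put
\[
        \bar M=\frac1\nu\sum_{l=1}^\nu Q^{(l)},\qquad
        \bar M'=\frac1\nu\sum_{l=1}^\nu(Q^{(l)})^2,
\]
and let $\iota_x\zeta=\bar t_x^{\otimes\nu}\otimes\zeta$. The vectors
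$Q^{(l)}\iota_x\zeta-\iota_xM_x\zeta$ are pairwise orthogonal and have length at
most $|\zeta|$. Hence $\|\bar M\iota_x-\iota_xM_x\|\le\nu^{-1/2}$, and likewise for
$\bar M'$ and $M_x'$.

Fix a smooth function $\varphi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$ and $0$
on $[1,\infty)$. For symmetric operators $M_1,M_2$ and a linear map $\iota$,
\begin{equation}\label{e-lip}
        \|\varphi(M_1)\iota-\iota\varphi(M_2)\|=O(\|M_1\iota-\iota M_2\|).
\end{equation}
This follows from Fourier inversion, because the transform of $\varphi'$ is
integrable and
$\|e^{\mathrm iyM_1}\iota-\iota e^{\mathrm iyM_2}\|\le|y|\,\|M_1\iota-\iota M_2\|$.
For $1\le i\le m+1$, put $\varphi_i(y)=\varphi((y-\sigma)/\eps-i)$, and let
$Z_{x,i}$ be spanned by the eigenvectors of $M_x$ with eigenvalue at most
$\sigma+i\eps$. Then $\varphi_i(M_x)$ is the identity on $Z_{x,i}$, and for $i\le m$
its range lies in $Z_{x,i+1}$.

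For a unit vector $\zeta\in Z_{x,i}$, put $\eta=Q(t_x\otimes\zeta)$ and
$\xi=S^{1/2}\eta$. Then $t_x\otimes\zeta=S^{1/2}\xi+\eta$ and
\begin{equation}\label{e-up}
        |\xi|^2+|\eta|^2=\langle\zeta,M_x\zeta\rangle\le\sigma+O(h^{-16}).
\end{equation}
Apply $\varphi_i(\bar M)\iota_x$ to the identity for $t_x\otimes\zeta$, and use (a)
with $\Gamma=a^{-1/2}\varphi_i(\bar M)S^{1/2}$ and $D'=D/a$, where $a=1\pm h^{-8}$.
Let $X_4\subseteq X_3$ be what remains after these $2(m+1)$ negligible sets are
removed. With $\lambda'=\lambda D/D_*$, Taylor's formula and \eqref{e-lip} give, for
$x\in X_4$,
\begin{equation}\label{e-low}
        a|\xi|^2+|\varphi_i(M_x)\eta|^2\ge\sigma\bigl(1+\lambda'(a-1)\bigr)-O(h^{-16}).
\end{equation}
Subtracting \eqref{e-up} for both values of $a$ shows that
$|\xi|^2=\lambda'\sigma+O(h^{-8})$. Put $\rho=(1-\lambda')\sigma+h^{-7}$, and note
that $\rho/\sigma=1+O(\lambda)$. Now \eqref{e-up} and \eqref{e-low} yield
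\begin{equation}\label{e-rho}
        \rho(1-h^{-5})\le|\varphi_i(M_x)\eta|^2\le|\eta|^2\le\rho-\eps.
\end{equation}
These are inequalities between quadratic forms in $\zeta$. So they also hold for
unit vectors in the tensor product of $Z_{x,i}$ with any space.

Let $\chi(y)=\varphi(1+(y-\rho)/\eps)$. For $0\preceq M,M'\preceq I$ and
$1\le i\le m$, define the contraction
\[
        \Phi_i(M,M')=\varphi_i(M)\,\chi\bigl(\varphi_i(M)M'\varphi_i(M)\bigr).
\]
For all such $M$ and $M'$,
\begin{equation}\label{e-filter}
        \Phi_i^\T M'\Phi_i\preceq\rho I,\qquad
        \varphi_{i+1}(M)\Phi_i=\Phi_i,\qquad
        \varphi_{i+1}(M)^2M\preceq(\sigma+(m+2)\eps)I.
\end{equation}
For $x\in X_4$, the last inequality of \eqref{e-rho} gives
$\Phi_i(M_x,M'_x)=\varphi_i(M_x)$. Hence, by \eqref{e-lip},
\begin{equation}\label{e-sim}
        \|\Phi_i(\bar M,\bar M')\iota_x-\iota_x\varphi_i(M_x)\|
        =O(\eps^{-2}\nu^{-1/2})=O(\eps).
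\end{equation}

\medskip\noindent\emph{Step 4: repeating the subtraction.}
Let $W$ be the tensor product of $Z$ and $m$ \emph{blocks}, each consisting of
copies of $\bar E$ numbered $0,1,\ldots,\nu$. Copy $0$ is the \emph{spare} factor
of its block. From now on, $\Phi_i$ means $\Phi_i(\bar M,\bar M')$ acting on $Z$ and
the copies $1,\ldots,\nu$ of block $i$. For $x\in X_4$, let $z_x$ be a unit
eigenvector for the least eigenvalue of $M_x$, and define
\[
        u_x^0=z_x\otimes\bar t_x^{\otimes m(\nu+1)},\qquad
        u_x^i=\rho^{-1/2}Q(t_x\otimes\Phi_iu_x^{i-1})\in H^{\otimes i}\otimes W.
\]
Here $Q$ acts on the new factor $H$ and on $Z$. If each $\Phi_i$ were replaced by
$\varphi_i(M_x)$, then by \eqref{e-rho} every step would be a contraction, and the
final squared length would be at least $(1-h^{-5})^m$. Block $i$ is untouched before
step $i$, so by \eqref{e-sim} the replacement changes each step by
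$O(\eps\sqrt h)$. Thus $1/2\le|u_x^m|^2\le2$.

Since $0\preceq I-Q\preceq S$, Proposition~\ref{p-test} applies to the vectors
$\rho^{m/2}u_x^m$, with the spare factors left out. Let $N_m$ be the resulting
operator, extended by the identity to those factors. Put
$d_i=16^{m-i}(k^{14}D_*)^m$. In Step~5 we construct, for $i=m-1,\ldots,0$, operators
$N_i\succeq0$ on $H^{\otimes i}\otimes W$ that do not depend on $x$. Like $N_m$, each
$N_i$ satisfies $\|\tr_{H^{\otimes i}}N_i\|\le d_i$ and does not act on the spare
factors of blocks $1,\ldots,i$. The numbers
$f_i(x)=\langle u_x^i,N_i^\tau u_x^i\rangle$ will satisfy
\begin{equation}\label{e-chain}
        f_i(x)\le\bigl(D_*e^{g^2/2}\bigr)^{-\tau}f_{i-1}(x)\qquad(1\le i\le m)
\end{equation}
outside $O(mh)$ negligible sets.

This gives the contradiction. Since $N_m\preceq N_m^\tau\preceq I$, the function
$f_m$ is at most $2$ and has average at least $k^{-4}/2$ on $X_4$. So some $x$
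outside all the negligible sets has $f_m(x)\ge k^{-5}$. As $\tau m=1$ and
$f_0(x)\le d_0^\tau$, it follows from \eqref{e-chain} that
\[
        k^{-5}\le16k^{14}e^{-g^2/2}.
\]
This is false, because $g\ge\log k$ and $k$ is large.

\medskip\noindent\emph{Step 5: from $N_i$ to $N_{i-1}$.}
Let $\Sigma$ be the projection onto the symmetric tensors of block $i$. Let
$\mathbf Q$ be the column with entries $Q$ and $S^{1/2}Q$, acting on $Z$ and the
spare factor of block $i$, so that $\mathbf Q^\T\mathbf Q=Q^{(0)}$. Define
$\tilde M$, $\tilde M'$ and $\tilde\Phi_i$ like $\bar M$, $\bar M'$ and $\Phi_i$,
but with averages over all $\nu+1$ copies in the block. They commute with $\Sigma$,
and $\|\Phi_i-\tilde\Phi_i\|\le\eps/2$ by \eqref{e-lip}. Also
$\Sigma Q^{(0)}\Sigma=\Sigma\tilde M\Sigma$ and
$\Sigma(Q^{(0)})^2\Sigma=\Sigma\tilde M'\Sigma$. Therefore, by \eqref{e-filter}, the
contractions
\[
        K_0=Q^{(0)}\Phi_i\Sigma,\qquad
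        K_1=\mathbf Q\,\varphi_{i+1}(\tilde M)\Sigma,\qquad
        K_2=(\mathbf Q-K_1)\Phi_i\Sigma
\]
satisfy
\begin{equation}\label{e-K}
        \|K_0\|^2\le(1+\tau)\rho,\qquad
        \|K_1\|^2\le\sigma+(m+2)\eps,\qquad\|K_2\|\le\eps.
\end{equation}

We next enlarge the partial trace of $N_i$ so that its small powers nearly commute
with the operators we need. Write $K_1$ and $K_2$ as block matrices with respect to
the spare factor of block $i$. Write $D_*^{-1/2}S^{1/2}$ as a block matrix with
respect to $E$, and let $K_3$ be the row formed by all its entries. Then
$\|K_3\|^2=D/D_*$. List $\Phi_i$ and all entries of $K_1,K_2,K_3$. This list has at
most $e^{3h}$ members $O$, all of them contractions of $W$ that act on no spare
factor. Let $\mathcal E(Y)$ be the average of $O^\T YO$ over the list. On
$Z'=H^{\otimes(i-1)}\otimes W$, form
\[
        \sum_{j\ge0}2^{-j}\mathcal E^j\bigl(\tr_HN_i+d_i(\dim H)^{1-i}I\bigr),
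\]
where $\tr_H$ is taken over the $i$-th factor $H$. Round its eigenvalues up to
powers of $2$, and call the result $Y$. Then
\[
        Y\succeq\tr_HN_i,\qquad \|\tr_{H^{\otimes(i-1)}}Y\|\le8d_i,\qquad
        O^\T YO\preceq4e^{3h}Y\quad\text{for each listed }O.
\]
By \eqref{e-schmidt}, the ratio of the extreme eigenvalues of $Y$ is at most
$8(\dim H)^{2m}$. So $Y$ has at most $k$ distinct eigenvalues. Put
$\Lambda=Y^{\tau/2}$. For $K\in\{\Phi_i,K_1,K_2,K_3\}$, adding up the norms of the
entries gives $\|Y^{1/2}KY^{-1/2}\|\le e^{5h}$. By Heinz's inequality,
\begin{equation}\label{e-conj}
        \|\Lambda K\Lambda^{-1}\|\le\|K\|^{1-\tau}e^{5h\tau}\le\|K\|+O(h^{-3}).
\end{equation}
We define
\[
        N_{i-1}=Y+\frac{K_0^\T YK_0}{(1+\tau)\rho}.
\]
It has partial trace of norm at most $16d_i=d_{i-1}$, and it does not act on the
spare factors of blocks $1,\ldots,i-1$. It remains to prove \eqref{e-chain}.

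Let $P_a$ run over the spectral projections of $Y$, and put
$R=Y^{-1}\sum_aP_aN_iP_a$. Then $R\succeq0$ commutes with $Y$, and
$\tr_HR\preceq I$. The pinching and L\"owner inequalities give
$N_i^\tau\preceq k^\tau\Lambda R^\tau\Lambda$. Fix $x\in X_4$, write $u=u_x^{i-1}$,
and put
\[
        \zeta=\Lambda\Phi_iu,\qquad
        \eta=\Lambda Q(t_x\otimes\Phi_iu),\qquad
        \xi=\Lambda S^{1/2}Q(t_x\otimes\Phi_iu).
\]
The spare factor of block $i$ holds $\bar t_x$, and neither $\Phi_i$ nor $\Lambda$
acts on it. So $|\eta|$ and $|\xi|$ do not change if $Q$ and $S^{1/2}$ act on this
factor in place of $t_x$. Since $\Sigma u=u$, we get $|\eta|=|\Lambda K_0u|$ and
$|\xi|^2+|\eta|^2=|\Lambda(K_1\Phi_i+K_2)u|^2$. The Hansen and L\"owner inequalities
now give
\begin{equation}\label{e-f}
        f_i\le k^\tau\rho^{-1}\langle\eta,R^\tau\eta\rangle,\qquad
        |\eta|^2\le(1+\tau)\rho f_{i-1},\qquad |\Lambda u|^2\le f_{i-1},
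\end{equation}
while \eqref{e-K} and \eqref{e-conj} give
\begin{equation}\label{e-tilt}
        \sqrt{|\xi|^2+|\eta|^2}\le\sqrt\sigma\,|\zeta|+O(h^{-3})|\Lambda u|,\qquad
        |\zeta|\le(1+O(h^{-3}))|\Lambda u|.
\end{equation}
Also $\eta\in(E+\R t_x)\otimes Z'$, so \eqref{e-schmidt} yields
\begin{equation}\label{e-R}
        \langle\eta,R\eta\rangle\le e^h|\eta|^2.
\end{equation}

If $|\eta|^2\le\rho f_{i-1}/2$, then \eqref{e-f}, \eqref{e-R} and concavity give
$f_i\le(ke^h)^\tau f_{i-1}/2$, which is stronger than \eqref{e-chain}. So assume
that $|\eta|^2>\rho f_{i-1}/2\ge\rho|\Lambda u|^2/2$. By \eqref{e-tilt}, we then have
$|\zeta|\ge|\Lambda u|/2$ and
\begin{equation}\label{e-near}
        \tfrac13\sigma|\zeta|^2\le|\eta|^2\le|\xi|^2+|\eta|^2
        \le(1+O(h^{-2}))\sigma|\zeta|^2.
\end{equation}
Moreover, $t_x\otimes\zeta=\Gamma\xi+\eta$ with
$\Gamma=\Lambda S^{1/2}\Lambda^{-1}$, and \eqref{e-conj} for $K_3$ shows that
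$\|\tr_E\Gamma\Gamma^\T\|\le D+O(h^{-3})D_*$. So this identity is close to equality
in (a), and it cannot be improved by much.

For an integer $j$, let $\Pi_j$ be the spectral projection of $R$ for
$[e^{-j},\infty)$. Then $\|\tr_H\Pi_j\|\le e^j$. Put
$j_1=\lceil\log D_*+g^2\rceil\le g^5$, let $-2h\le j\le j_1$, and write
$\eta'=\Pi_jP_E\eta$. We have
\[
        t_x\otimes\zeta=\Gamma\xi+(\sqrt2P_E\Pi_j)\frac{\eta'}{\sqrt2}+(\eta-P_E\eta'),
        \qquad |\eta-P_E\eta'|^2\le|\eta|^2-|\eta'|^2.
\]
Apply (a) to the map $(\Gamma,\sqrt2P_E\Pi_j)$, which does not depend on $x$, with
$D'=D+O(h^{-3})D_*+2e^j$. Outside a negligible set,
\[
        |\xi|^2+|\eta|^2-\tfrac12|\eta'|^2\ge
        \bigl(1-O(h^{-3})-\lambda\log(1+2e^j/D_*)\bigr)\sigma|\zeta|^2.
\]
The remaining part of $\eta$ is $\eta-P_E\eta=(t_x-P_Et_x)\otimes\zeta$, and (b)
applies to it. With \eqref{e-near}, we conclude that outside $O(h)$ negligible sets
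\begin{equation}\label{e-tail}
        |\Pi_j\eta|^2=O\bigl(h^{-2}+\lambda\log(1+2e^j/D_*)\bigr)|\eta|^2
        \qquad(-2h\le j\le j_1).
\end{equation}

Finally, comparing eigenvalues shows that
\[
        R^\tau\preceq e^{-\tau j_1}
        \Bigl(I+(e^\tau-1)\sum_{j\le j_1}e^{\tau(j_1-j)}\Pi_j\Bigr).
\]
For $j<-2h$ we have $|\Pi_j\eta|^2\le e^{j+h}|\eta|^2$ by \eqref{e-R}, so these
terms contribute $O(1)|\eta|^2$ to $\sum_je^{\tau(j_1-j)}|\Pi_j\eta|^2$. By
\eqref{e-tail}, the other terms contribute
$O(h^{-1}+\lambda g^4)|\eta|^2=O(g)|\eta|^2$. Hence
$\langle\eta,R^\tau\eta\rangle\le e^{-\tau(j_1-O(g))}|\eta|^2$. Together with
\eqref{e-f} and $\log k\le g$, this gives $f_i\le e^{-\tau(j_1-O(g))}f_{i-1}$. Since
$j_1\ge\log D_*+g^2$, inequality \eqref{e-chain} follows, and the proof is complete.
\end{proof}

\section{The bound on \texorpdfstring{$n^+(G)$}{n+(G)}}

\begin{thm}\label{t-main}
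There is an absolute constant $C$ such that, for $k\ge3$, every graph $G$ with
$n^-(G)\le k$ satisfies
\[
        n^+(G)\le\rank(G)\le\exp\bigl(k^{C/\log\log k}\bigr).
\]
\end{thm}

\begin{proof}
A real symmetric matrix has a non-singular principal submatrix whose order is its
rank. By interlacing, we may therefore assume that $G$ has order $n=\rank(G)$ and
at most $k$ non-positive eigenvalues. The bound $n<4^{k+1}$ settles bounded values
of $k$, so let $k$ be large. Put
\[
        r=\lfloor\tfrac13\log\log k\rfloor,\qquad h=\lceil k^{1/r}\rceil,\qquad
        g_j=(\log(k+2))^{12^j},\qquad s_j=k/h^j.
\]
Since $12^r\le(\log k)^{0.83}$, we have $g_r\le h$.

Proposition~\ref{p-start} gives a $(g_0,s_0)$-set with at least $n/2$ vertices. If
$s_j\ge h^{500}$, then $j<r$, so $g_j^{12}\le h$, and Proposition~\ref{p-step} turns
a $(g_j,s_j)$-set into a $(g_{j+1},s_{j+1})$-set. After at most $r$ steps we reach a
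$(g,s)$-set $X$ with
\[
        g\le h,\qquad1\le s<h^{500},\qquad|X|\ge\tfrac12\exp(-rh^{500})\,n.
\]
By Proposition~\ref{p-end}, $\log n=O(h^{502})=k^{O(1/\log\log k)}$.
\end{proof}

\begin{cor}
There is an absolute constant $c>0$ such that every graph $G$ of sufficiently large
order $n$ satisfies
\[
        n^0(G)+n^-(G)\ge(\log n)^{c\log\log\log n}.
\]
\end{cor}

\begin{proof}
With $k=n^0(G)+n^-(G)$ we have $n=k+n^+(G)$. Theorem~\ref{t-main} gives
$\log\log n=O(\log k/\log\log k)$, and so
$\log k=\Omega(\log\log n\cdot\log\log\log n)$.
\end{proof}

\section{Conclusion}

A graph with $k$ negative eigenvalues has at most $\exp(k^{O(1/\log\log k)})$
positive eigenvalues, and a graph with $k$ non-positive eigenvalues has at most
this many vertices. So the function in Torga\v{s}ev's problem has neither
exponential nor stretched exponential growth.

We do not claim that \eqref{e-main} is sharp. It does not decide whether a
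polynomial bound holds, as asked in~\cite{AEKPT,EKPS}, and it does not give a
quasi-polynomial one. The factor $\log\log k$ arises because each use of
Proposition~\ref{p-step} raises $g$ to a fixed power, which allows only
$O(\log\log k)$ steps.

\end{document}
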